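# Exact domain and optimal order of validity of gravitational redshift as a multimode mixer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravitational redshift acting on $N$ photonic modes can be represented by a mixer with $N$ environment modes, and fewer are known to fail at large redshift. We study how well $M<N$ environment modes can do, for arbitrary square-integrable spectra. We prove that such a mixer is exact at only finitely many redshifts, and that frequency combs maximize their number. For $1\le M\le N/2$ there are at most $4M-2$ nontrivial ones. We then prove that the error at small logarithmic redshift $s$ is at least a constant times $s^{4M+2}$, and we construct modes that attain this order. In particular, one environment mode can be accurate through fifth order, but never through sixth. For Hermite–Gauss profiles in logarithmic frequency at fixed redshift, of order $\sqrt N$ environment modes are necessary and sufficient for an error of $N^{-2}$.

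**Keywords:** Gravitational redshift, Quantum optics, Unitary dilations, Temporal modes

## Introduction

A photon exchanged between a ground station and a satellite arrives with a rescaled spectrum. If information is encoded in a finite family of spectral modes, the rescaling mixes these modes and moves part of the light out of the family. A quantum-optical description of the link must keep track of both effects.

The model developed in [1–3] does this with a passive mixer on the $N$ modes of interest and one environment mode. Leber et al. [4] found this model to be consistent to first order in the redshift, but not at large redshift if $N\ge2$. They introduced the $N+M$-decomposition, with $M$ environment modes, and showed that $M\ge N$ is necessary to cover all redshifts. Mieling, Schell and Bruschi [5] then proved that no finite family of spectra with finite moments is closed under a nontrivial redshift. They repaired the model with the Halmos dilation [6], which shows that $M=N$ is sufficient, and described the resulting Gaussian channel.

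These results settle the number of environment modes needed for all redshifts at once. A real link operates at one redshift, or in a narrow range, and has a finite error tolerance. In this work we therefore ask where a mixer with $M<N$ is exact, and how accurate it can be elsewhere. We obtain three results.

1. The set of redshifts at which it is exact is finite. It obeys a sharp sum rule, and frequency combs are extremal.
2. Its error vanishes at most to order $4M+2$ at any point of this set, including zero redshift. No smoothness or moment assumption is needed.
3. Explicit modes attain this order at zero redshift. With one environment mode, we identify all differentiable families whose error is smaller than second order.

Section 1 recalls the model. Section 2 quantifies its error and introduces our main tool. Section 3 treats exact validity, and Section 4 approximate validity. Sections 5 and 6 contain further considerations and our conclusions.

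## 1 Background material

### 1.1 Redshift of photonic wavepackets

We use the one-dimensional model of [4,5], in which a mode is a function $F\in L^2(0,\infty)$ of the locally measured frequency. Let $\chi^2=\Omega_B/\Omega_A$ be the redshift factor between the sender Alice and the receiver Bob, and set $s:=2\ln\chi$. Bob receives the profile

$$(V_sF)(\omega)=e^{-s/2}F(e^{-s}\omega).$$

The unitary Mellin transform

$$f(k)=\frac1{\sqrt{2\pi}}\int_0^\infty d\omega\,\omega^{-1/2+ik}F(\omega)$$

turns $V_s$ into multiplication by $e^{isk}$ on $L^2(\mathbb R)$. Thus $V_s=e^{isK}$, where $K=i(\omega\partial_\omega+\tfrac12)$ acts as multiplication by $k$. We identify each mode with its Mellin transform.

### 1.2 The $N+M$-decomposition

Alice and Bob agree on orthonormal modes $F_1,\dots,F_N$. We call their span $S$ and its orthogonal projector $P$. All other input modes are in the vacuum. The channel on the modes of interest is then determined by the overlap matrix

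$$T_{jl}(s)=\langle F_j,V_sF_l\rangle ,$$

which represents $PV_s$ on $S$.

An *$N+M$ mixer* is a unitary matrix of size $N+M$. We denote its upper left $N\times N$ block by $\tilde T$, and call the mixer *exact at $s$* if $\tilde T=T(s)$. This is the notion of dilation used in [5]. The mixer may depend on $s$, and its input and output environment modes may differ. Our lower bounds therefore also apply to any more restrictive version of the model.

## 2 Characterizing a reduced mixer

### 2.1 The error of the best mixer

The material of this subsection is standard dilation theory [6,7]. Let $\lambda_1(s)\ge\dots\ge\lambda_N(s)$ be the eigenvalues of $1-T^\dagger T$. They are the loss probabilities of the principal modes. Since $\langle f,(1-T^\dagger T)f\rangle=\operatorname{dist}(V_sf,S)^2$, the min–max principle gives

$$\lambda_{M+1}(s)=\min_{\substack{W\subset S\\ \dim W=N-M}}\ \max_{\substack{f\in W\\ \|f\|=1}}\operatorname{dist}(V_sf,S)^2 ,\qquad 0\le M<N. \tag{1}$$

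The number of nonzero eigenvalues is

$$m(s)=N-\dim(S\cap V_sS)=m(-s). \tag{2}$$

For any $N+M$ mixer, $\tilde T$ preserves norms on the kernel of the lower left block. This kernel has dimension at least $N-M$. By (1) it contains a unit vector $f$ with $\|Tf\|^2\le1-\lambda_{M+1}$.

Conversely, the singular value decomposition of $T$ provides orthonormal bases $u_j$ and $v_j$ of $S$ such that

$$V_su_j=\sqrt{1-\lambda_j}\,v_j+\sqrt{\lambda_j}\,e_j .$$

Here the environment modes $e_j$, defined when $\lambda_j>0$, are orthonormal and perpendicular to $S$. Keep these beam splitters for $j\le M$, and send $u_j$ to $v_j$ without loss for $j>M$. This defines an $N+M$ mixer. The two observations together give

$$\min\|\tilde T-T(s)\|=1-\sqrt{1-\lambda_{M+1}(s)} . \tag{3}$$

In particular, an exact mixer exists if and only if $M\ge m(s)$.

The number $\lambda:=\lambda_{M+1}(s)$ also measures the error on quantum states. For a photon in the mode $f$ above, the mixer predicts certain arrival, while the true loss probability is at least $\lambda$. The two outputs are thus at trace distance at least $\lambda$.

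On the other hand, the true channel is the mixer just constructed, preceded by losses of probability at most $\lambda$. On pure inputs with at most $\nu$ photons, the no-loss Kraus operator changes the state vector by at most $\nu\lambda$ in norm. The other branches have total probability at most $\nu\lambda$. The trace distance is therefore at most $\tfrac32\nu\lambda$.

We accordingly call $\lambda_{M+1}(s)$ the *error* of the $N+M$-decomposition. Its *domain of exact validity* is

$$E_M:=\{s\in\mathbb R: m(s)\le M\}.$$

### 2.2 A degree for wavepackets

We now attach a degree to wavepackets so that they can be counted like polynomials. Leading-term arguments of this kind are used in linear analogues of additive combinatorics [8].

Let $\mathcal M$ be the space of measurable functions of $k$, modulo null sets. We use two rings $R$ acting on $\mathcal M$.

- **(a) Finite redshifts.** $G$ is a countable subgroup of $\mathbb R$, and $R$ consists of the finite sums $\sum_{a\in G}c_ax^a$. The monomial $x^a$ acts as multiplication by $e^{iak}$.
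- **(b) Infinitesimal redshifts.** $G=\mathbb Z$ and $R=\mathbb C[x]$. The variable $x$ acts as multiplication by $ik$.

In both cases a nonzero element of $R$ acts as multiplication by a nonzero entire function, whose real zeros form a null set. Hence

$$rf=0\quad\Longrightarrow\quad r=0\ \text{ or }\ f=0. \tag{4}$$

Case (a) is the familiar linear independence of translates [9].

Let $Y\subset\mathcal M$ be finite-dimensional, and let $RY$ be the module it generates. From a basis of $Y$, select a maximal family $h_1,\dots,h_p$ that is linearly independent over $R$. Each basis vector has a nonzero $R$-multiple in $\bigoplus_iRh_i$. The product $d\neq0$ of these multipliers therefore satisfies $d\,RY\subset\bigoplus_iRh_i$.

Choose real numbers $\rho_1,\dots,\rho_p$ that are distinct modulo $G$. For $f\in RY$, write $df=\sum_ir_ih_i$ and define

$$\Phi(f):=\sum_i r_i\,x^{\rho_i}.$$

This is a finite sum of real powers of $x$. The map $\Phi$ is $R$-linear. It is injective, because $\Phi(f)=0$ forces all $r_i=0$, and then $f=0$ by (4).

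We define $\deg f$ as the largest exponent in $\Phi(f)$, with $\deg0=-\infty$. It has two properties that we will use:

- $\deg(x^af)=a+\deg f$ for every monomial $x^a\in R$.
- The nonzero vectors of a finite-dimensional subspace $Z\subset RY$ have exactly $\dim Z$ distinct degrees. This follows by Gaussian elimination.

## 3 On the domain of exact validity

### 3.1 Frequency combs are extremal

Given $g\neq0$ and a set $A\subset\mathbb R$ of $N$ points, we call

$$S_A:=\operatorname{span}\{V_ag:a\in A\}$$

a *comb*. Its teeth are rescaled copies of $g$, placed according to $A$ on a logarithmic frequency axis. By (4), all the vectors $V_ag$ with $a\in\mathbb R$ are linearly independent. For a comb, (2) thus becomes

$$m_A(s):=N-|A\cap(A+s)|.$$

We now show that no family of modes does better than a comb. Let $S$ be arbitrary and let $X\subset\mathbb R$ be finite. Use degree (a) with $Y=S$ and with $G$ generated by $X$. Let $A$ be the set of the $N$ degrees of $S$.

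For $s\in X$ the degrees of $V_sS$ form the set $A+s$. Those of $S\cap V_sS$ therefore lie in $A\cap(A+s)$, and

$$m(s)\ge m_A(s)\qquad\text{for all }s\in X. \tag{5}$$

Now $m_A(s)<N$ requires $s\in A-A$, a set with at most $N(N-1)+1$ elements. Since $X$ was arbitrary, $E_{N-1}$ has at most this many elements. We may therefore take $X=E_{N-1}$. Outside this set $m(s)=N$, so (5) then holds for every real $s$.

Next, write $A=\{a_1<\dots<a_N\}$ and fix $1\le j\le N$. For $s>0$ there are $N-m_A(s)$ pairs $(p,q)$ with $a_p-a_q=s$, and they have distinct values of $p$. At most $N-j$ of them have $p>j$. Hence at least $j-m_A(s)$ of them satisfy $q<p\le j$.

There are $j(j-1)/2$ pairs with $q<p\le j$ in total, and each belongs to a single $s$. Summing over $s>0$ and using $m_A(-s)=m_A(s)$ gives (6) below for combs, where it is a form of Pollard's inequality [10]. By (5) it holds for all $S$.

**Result 1.** *For every $N$-dimensional mode space $S$ there is an $N$-point set $A$ such that $m(s)\ge m_A(s)$ for all real $s$. Moreover,*

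$$\sum_{s\neq0}\max\{0,\,j-m(s)\}\le j(j-1),\qquad j=1,\dots,N. \tag{6}$$

All these inequalities are sharp. For an equally spaced comb with spacing $s_0$ we have $m(ls_0)=\min\{|l|,N\}$ for integer $l$, which gives equality in (6) for every $j$.

### 3.2 Counting the admissible redshifts

Let $\mathcal N_M$ be the number of nonzero elements of $E_M$, with $M<N$. Each of them contributes at least $j-M$ to (6). Therefore

$$\mathcal N_M\le\min_{M<j\le N}\frac{j(j-1)}{j-M}. \tag{7}$$

Three cases are of particular interest.

- For $M=0$ we get $\mathcal N_0=0$. This is the no-go theorem of [5], without its moment assumption.
- Taking $j=M+1$ gives $\mathcal N_M\le M(M+1)$. For $M=N-1$ this is attained by the comb with $A=\{1,2,4,\dots,2^{N-1}\}$, whose nonzero differences are all distinct.
- For $1\le M\le N/2$, taking $j=2M$ gives $\mathcal N_M\le4M-2$, whatever the value of $N$.

An equally spaced comb has $\mathcal N_M=2M$, and this is optimal when $N$ is large. To see this we use a theorem of Konyagin and Lev [11]. There is an absolute constant $c_0>0$ with the following property. If $A\subset\mathbb Z$ has $N>1$ elements and $B$ is a nonempty set of fewer than $c_0N/\ln N$ positive integers, then $m_A(b)\ge|B|$ for some $b\in B$.

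Suppose that $M+1<c_0N/\ln N$ and $\mathcal N_M>2M$. Result 1 gives $A\subset\mathbb R$ and $M+1$ positive numbers $s\in A-A$ with $m_A(s)\le M$. The group generated by $A$ is isomorphic to some $\mathbb Z^p$, so it has a homomorphism $\varphi$ to $\mathbb Z$ that is injective on $A-A$. The $M+1$ distinct positive integers $b=|\varphi(s)|$ satisfy $m_{\varphi(A)}(b)\le M$, a contradiction. In this range, the maximum of $\mathcal N_M$ over all mode families is exactly $2M$.

### 3.3 The $N+1$-decomposition

The original model can be classified completely. We need a standard observation. Let $X$ be multiplication by $e^{is_0k}$ with $s_0\ne0$, or multiplication by $k$. Then

$$\dim(S+XS)\le N+1\iff S=\operatorname{span}\{g,Xg,\dots,X^{N-1}g\}\ \text{for some }g. \tag{8}$$

The implication from right to left is clear. For the other, set $S_i=\{f:f,Xf,\dots,X^if\in S\}$. If $f\in S_i$, then $X^{i+1}f\in S+XS$. Membership in $S_{i+1}$ is thus at most one further linear condition. Hence $S_{N-1}$ contains some $g\neq0$, and $g,\dots,X^{N-1}g$ are independent by (4).

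Since $\dim(S+V_{s_0}S)=N+m(s_0)$, we conclude the following for $N\ge2$. *The $N+1$-decomposition is exact at $s_0\neq0$ if and only if $S$ is an equally spaced comb with spacing $|s_0|$. In that case it is exact only at $s=0$ and $s=\pm s_0$.*

## 4 On the order of approximate validity

Our next goal is to bound how fast the error can vanish near a point of $E_M$.

### 4.1 Two counting statements

**Sparse polynomials.** *If a polynomial $C(z)$ has $r$ nonzero coefficients and $C(0)\neq0$, then at most $r-1$ Taylor coefficients of $e^zC(z)$ vanish.*

We use the following known fact [12,13]. If $a_1<\dots<a_l$ and $b_1<\dots<b_l$ are nonnegative integers with $a_i\le b_i$ for all $i$, then $\det\big[\binom{b_i}{a_j}\big]>0$.

Write $C=\sum_{j=1}^rc_jz^{a_j}$ with $0=a_1<\dots<a_r$. Suppose that the coefficients of $z^{b_1},\dots,z^{b_r}$ in $e^zC$ vanish, where $b_1<\dots<b_r$. This means

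$$\sum_{j=1}^r\binom{b_i}{a_j}a_j!\,c_j=0,\qquad i=1,\dots,r.$$

Let $l\ge1$ be the largest index such that $a_i\le b_i$ for all $i\le l$. If $l<r$, then $a_{l+1}>b_{l+1}>b_l$. In every case, then, the first $l$ equations involve only $c_1,\dots,c_l$. Their determinant is nonzero, so $c_1=0$. This is a contradiction.

**Degrees of Taylor coefficients.** We now use degree (b). Let $p_0,\dots,p_{n-1}\in RY$ with $p_0\neq0$, and set

$$q_b=\sum_{a=0}^b\frac{x^{b-a}}{(b-a)!}\,p_a,\qquad 0\le b<n. \tag{9}$$

Let $\alpha$ be the number of distinct degrees of the $p_a$ that are at least $\deg p_0$. Let $\beta$ be the number of distinct degrees of the $q_b$ that are at least $\deg p_0$. We claim that

$$\alpha+\beta\ge n+1. \tag{10}$$

We argue by induction on $n$. Set $\eta=\max_a(\deg p_a-a)$, and let $\tau$ be the first index at which the maximum is attained. Then $\deg p_a\le\eta+a$ and $\deg q_b\le\eta+b$.

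Let $c_a$ be the coefficient of $x^{\eta+a}$ in $\Phi(p_a)$, so that $c_a=0$ for $a<\tau$ and $c_\tau\neq0$. Define

$$C(z)=\sum_{a=\tau}^{n-1}c_az^{a-\tau}.$$

By (9), for $\tau\le b<n$ the coefficient of $x^{\eta+b}$ in $\Phi(q_b)$ equals the coefficient of $z^{b-\tau}$ in $e^zC(z)$.

Suppose $C$ has $r$ nonzero coefficients. These give $r$ distinct degrees $\eta+a$ among the $p_a$. The statement on sparse polynomials gives at least $n-\tau-(r-1)$ distinct degrees $\eta+b$ among the $q_b$. All these degrees are at least $\eta+\tau\ge\deg p_0$, and they contribute at least $n-\tau+1$ to $\alpha+\beta$.

If $\tau=0$, which includes the case $n=1$, we are done. If $\tau>0$, apply the induction hypothesis to $p_0,\dots,p_{\tau-1}$. It gives a contribution of at least $\tau+1$ from degrees that are all smaller than $\eta+\tau$. Adding the two contributions proves (10).

### 4.2 An order barrier

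Fix $0\le M<N$ and $s_0\in\mathbb R$. We show that for some $c>0$ and all small $|t|$,

$$\lambda_{M+1}(s_0+t)\ge c\,t^{4M+2}. \tag{11}$$

*Reduction to bounded $k$.* Let $\Pi$ project onto $|k|\le k_{\max}$. Since $S$ is finite-dimensional, we can choose $k_{\max}$ so that $\|\Pi f\|\ge\|f\|/2$ for all $f\in S$. The projector commutes with $V_s$, so

$$\operatorname{dist}(V_s\Pi f,\Pi S)\le\operatorname{dist}(V_sf,S).$$

By (1), the error of $\Pi S$ is at most four times that of $S$. It is therefore enough to prove (11) when all modes have bounded support in $k$. In that case $V_sf$ is analytic in $s$ for every $f\in S$.

*Expansion of the principal modes.* The Hermitian matrix $1-T^\dagger T$ is now analytic in $t=s-s_0$. By Rellich's theorem [14, Ch. II, §6], it has analytic eigenvalues and an analytic orthonormal eigenbasis $u_j(t)$ near $t=0$.

Suppose that (11) fails. Then at most $M$ of these eigenvalues have vanishing order $4M+2$ or less. A nonnegative analytic function vanishes to even order or identically, so $N-M$ of the eigenvalues are $O(t^{4M+4})$. Let $W$ be the span of the corresponding vectors $u_j(0)$.

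Set $S'=V_{-s_0}S$, with projector $P'$, and set $n=2M+2$. For $p_0\in W$, let $p(t)$ be the same linear combination of the $u_j(t)$, and put $q(t)=P'V_tp(t)$. Then

$$\|e^{itk}p(t)-q(t)\|=\operatorname{dist}\big(V_{s_0+t}\,p(t),S\big)=O(t^n).$$

Hence the Taylor coefficients $p_a\in S$ and $q_b\in S'$ satisfy (9). In particular $p_0=q_0$, which shows that $W\subset S\cap S'$.

*Counting degrees.* Use degree (b) with $Y=S+S'$, and choose $p_0\in W$ of largest degree. The other $N-M-1$ degrees of $W$ are smaller than $\deg p_0$, and they occur in both $S$ and $S'$. Each of these two spaces has $N$ degrees, so each has at most $M+1$ that are not smaller than $\deg p_0$. Thus $\alpha+\beta\le2M+2=n$. This contradicts (10) and proves (11).

Finally, $\lambda_{M+1}$ is continuous and is positive outside the finite set $E_M$. It tends to $1$ as $|s|\to\infty$, because $T(s)\to0$ by the Riemann–Lebesgue lemma. The local bounds (11) therefore combine into a global one.

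**Result 2.** *For any $N$ orthonormal modes in $L^2(0,\infty)$ and any $0\le M<N$, there is a constant $c>0$ such that*

$$\lambda_{M+1}(s)\ge c\,\min\{1,\operatorname{dist}(s,E_M)\}^{4M+2}\qquad\text{for all }s\in\mathbb R. \tag{12}$$

*In particular, the error at small redshift is at least $c\,s^{4M+2}$.*

### 4.3 Modes that attain the barrier

We call $S$ a *Krylov family* if $S=\operatorname{span}\{g,Kg,\dots,K^{N-1}g\}$ for some $g$. Assume that $g$ is in the domain of $K^{N+M}$. Consider the numerator of the diagonal Padé approximant of the exponential,

$$Q(z)=\sum_{j=0}^M\frac{(2M-j)!}{(2M)!}\binom Mj z^j .$$

Repeated integration by parts gives the classical identity

$$e^zQ(-z)-Q(z)=\frac{(-1)^Mz^{2M+1}}{(2M)!}\int_0^1du\,e^{uz}u^M(1-u)^M .$$

For real $\xi$ it follows that

$$|e^{i\xi}Q(-i\xi)-Q(i\xi)|\le C_M|\xi|^{2M+1},\qquad C_M:=\frac{(M!)^2}{(2M)!\,(2M+1)!}. \tag{13}$$

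The finite expansion of the modulus of a spherical Hankel function [15, §10.1] gives

$$|Q(i\xi)|^2=\Big(\frac{M!}{(2M)!}\Big)^2\sum_{j=0}^M\frac{(2M-j)!\,(2M-2j)!}{j!\,((M-j)!)^2}\,\xi^{2j}\ \ge1 .$$

Let $S_*=\operatorname{span}\{g,\dots,K^{N-M-1}g\}$, and let $\kappa$ be the norm of $K^{2M+1}$ on $S_*$. For $h\in S_*$, both $f=Q(-isK)h$ and $Q(isK)h$ belong to $S$, and $\|f\|\ge\|h\|$. These vectors $f$ thus form a subspace of dimension $N-M$. By (13),

$$\operatorname{dist}(V_sf,S)\le\|V_sf-Q(isK)h\|\le C_M\,\kappa\,|s|^{2M+1}\|f\|.$$

We insert this subspace in (1) and obtain the following.

**Result 3.** *For every $0\le M<N$, a Krylov family with $g$ in the domain of $K^{N+M}$ satisfies*

$$\lambda_{M+1}(s)\le C_M^2\,\kappa^2\,s^{4M+2}\qquad\text{for all }s\in\mathbb R. \tag{14}$$

*The exponent in (12) is therefore optimal for all $N$ and $M$.*

For $M=1$ there is a converse. Let $N\ge2$, and let $S$ be any mode space in the domain of $K$. As $s\to0$, the operator $(1-P)V_sP/s$ tends to $i(1-P)KP$, whose rank is $\dim(S+KS)-N$. So $\lambda_2(s)/s^2$ converges, and by (8) its limit is zero exactly when $S$ is a Krylov family.

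The $N+1$-decomposition thus has two behaviours. If $S$ is not a Krylov family, its error is of order $s^2$, in agreement with the first-order validity found in [4]. If $S$ is a Krylov family with $g$ in the domain of $K^{N+1}$, its error is of order exactly $s^6$.

> **Example: Hermite–Gauss modes in logarithmic frequency.** Let $\psi_j$ be the Hermite functions, and set
>
> $$F_{j+1}(\omega)=(w\omega)^{-1/2}\,\psi_j\!\big(w^{-1}\ln(\omega/\omega_0)\big),\qquad 0\le j<N .$$
>
> Here $w$ is the relative bandwidth. The generator $K$ acts on $\psi_j$ as $i/w$ times the derivative, and $\psi_j'=\sqrt{j/2}\,\psi_{j-1}-\sqrt{(j+1)/2}\,\psi_{j+1}$. These modes therefore form a Krylov family. The norm of $K$ on the span of the first $j$ modes is at most $\sqrt{2j}/w$. Applying this bound $2M+1$ times in (14) gives
>
> $$\lambda_{M+1}(s)\le C_M^2\Big(\frac{2(N+M)s^2}{w^2}\Big)^{2M+1}. \tag{15}$$
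>
> For $N=10$ and $|s|/w=0.05$, the largest loss probability is $Ns^2/(2w^2)=1.25\times10^{-2}$ to leading order. A single environment mode reproduces the channel with error below $1.2\times10^{-6}$.

### 4.4 The number of environment modes at finite redshift

The constant in (12) depends on the modes. We complement it with an explicit bound: for every positive integer $n$ with $nM<N$,

$$\lambda_{M+1}(s)\ge\sin^2\!\Big(\frac1n\arccos\|T(ns)\|\Big). \tag{16}$$

To prove it, write $\lambda_{M+1}(s)=\sin^2\theta$. We may assume $0\le\theta<\pi/2$. Let $W$ attain the minimum in (1), and let $T=T(s)$. For nonzero $h\in W$ we have $Th\neq0$, and the Fubini–Study angle between $V_sh$ and $Th$ is at most $\theta$.

The requirement $f,Tf,\dots,T^{n-1}f\in W$ imposes at most $nM<N$ linear conditions on $f\in S$, so it has a nonzero solution. By unitarity and the triangle inequality, the angle between $V_{ns}f$ and $T^nf$ is at most $n\theta$. Since $T^nf\in S$, this angle is at least $\arccos\|T(ns)\|$. This proves (16).

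> **Example: modes confined to a frequency band.** Suppose that all modes are supported in $[\omega_1,\omega_2]$, and let $n=\lceil\ln(\omega_2/\omega_1)/|s|\rceil$ with $s\ne0$. Then $T(ns)=0$, and (16) gives
>
> $$M<N/n\quad\Longrightarrow\quad\lambda_{M+1}(s)\ge\sin^2\frac{\pi}{2n}\ge\frac1{n^2}.$$
>
> The threshold is sharp. If $N/n\le M<N$, distribute $N$ narrow teeth among $M$ slightly offset progressions with spacing $|s|$ and at most $n$ terms each. The resulting comb fits in the band and has $m(s)\le M$.

For the Hermite–Gauss family, (15) and (16) give matching estimates. Put $\ell=2M+1$. Using $C_M\le1/\ell!\le(e/\ell)^\ell$ and $N+M\le2N$ in (15), we find

$$\lambda_{M+1}(s)\le\Big(\frac{2e\sqrt N\,|s|}{w\,\ell}\Big)^{2\ell}.$$

The error is thus at most $\delta$ as soon as

$$2M+1\ge\max\Big\{\frac{2e^2\sqrt N\,|s|}{w},\ \frac12\ln\frac1\delta\Big\}. \tag{17}$$

For the converse, let $y$ be multiplication by $\ln(\omega/\omega_0)$. It satisfies $yV_s-V_sy=sV_s$, and its norm on $S$ is at most $w\sqrt{2N}$. Taking matrix elements gives $\|T(s)\|\le2w\sqrt{2N}/|s|$.

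With $n=\lceil4w\sqrt{2N}/|s|\rceil$ we therefore have $\|T(ns)\|\le1/2$. By (16), an error below $\sin^2(\pi/3n)$ requires $M\ge N/n$.

Now fix $s/w\neq0$ and let $N$ grow. Then $n$ is of order $\sqrt N$, so $N^{-2}<\sin^2(\pi/3n)$ for large $N$. Together with (17), this shows that *the least number of environment modes giving an error at most $N^{-2}$ is $\Theta(\sqrt N)$.*

## 5 Considerations and outlook

### 5.1 Considerations on the validity of the model

The necessity of $M\ge N$ was derived in [4] from the limit of infinite redshift. Result 1 shows that it is already forced by any $N(N-1)+1$ distinct nontrivial redshifts, however small they are. No choice of modes makes a reduced mixer exact on an interval.

Approximate validity behaves differently. For Krylov families each additional environment mode gains four orders in the redshift, and by Result 2 no family can exceed the resulting order. This does not conflict with the second-order violation found in [5]. That violation concerns a matrix in which the entries for the environment are also overlaps within one family of modes. Here only the observable block is prescribed.

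Our results inherit the assumptions of the model: one-dimensional propagation, a constant redshift, no particle creation, and the same reference modes for both users.

### 5.2 Outlook

By Result 1, finding the maximum of $\mathcal N_M$ is equivalent to a problem about finite sets of real numbers. We have determined this maximum for $M=0$, $M=1$, $M=N-1$ and $M+1<c_0N/\ln N$. In the remaining cases we have only shown that it lies between $2M$ and the bound (7).

It also remains open to find the smallest error at a given redshift among all mode families in a given band, below the threshold of Section 4.4.

## 6 Conclusions

We have determined the limits of the mixer model of gravitational redshift when there are fewer environment modes than modes of interest. The model is exact at only finitely many redshifts, and frequency combs realize the largest possible number. Its error at small redshift is never smaller than order $s^{4M+2}$, and Krylov families attain this order. An exact description over any range of redshifts thus needs $N$ environment modes, while an accurate description of suitably chosen modes needs far fewer.

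## References

1. D. E. Bruschi, T. C. Ralph, I. Fuentes, T. Jennewein, M. Razavi, Spacetime effects on satellite-based quantum communications, Phys. Rev. D **90**, 045041 (2014).
2. D. E. Bruschi, A. W. Schell, Gravitational redshift induces quantum interference, Ann. Phys. (Berlin) **535**, 2200468 (2023).
3. L. A. Alanís Rodríguez, A. W. Schell, D. E. Bruschi, Introduction to gravitational redshift of quantum photons propagating in curved spacetime, J. Phys.: Conf. Ser. **2531**, 012016 (2023).
4. N. Leber, L. A. Alanís Rodríguez, A. Ferreri, A. W. Schell, D. E. Bruschi, Limits to the validity of gravitational redshift as a quantum-optical multimode mixer, arXiv:2502.20521.
5. T. Mieling, A. W. Schell, D. E. Bruschi, Gravitational redshift as a quantum channel: modeling the effects of gravitational redshift in quantum optics, arXiv:2608.03549.
6. P. R. Halmos, Normal dilations and extensions of operators, Summa Brasil. Math. **2**, 125 (1950).
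7. R. C. Thompson, C.-C. T. Kuo, Doubly stochastic, unitary, unimodular, and complex orthogonal power embeddings, Acta Sci. Math. (Szeged) **44**, 345 (1982).
8. C. Bachoc, O. Serra, G. Zémor, An analogue of Vosper's theorem for extension fields, Math. Proc. Cambridge Philos. Soc. **163**, 423 (2017).
9. G. A. Edgar, J. M. Rosenblatt, Difference equations over locally compact abelian groups, Trans. Amer. Math. Soc. **253**, 273 (1979).
10. J. M. Pollard, A generalisation of the theorem of Cauchy and Davenport, J. London Math. Soc. (2) **8**, 460 (1974).
11. S. V. Konyagin, V. F. Lev, On the number of popular differences, Israel J. Math. **176**, 269 (2010).
12. P. C. Tonne, A regular determinant of binomial coefficients, Proc. Amer. Math. Soc. **41**, no. 1 (1973).
13. I. Gessel, G. Viennot, Binomial determinants, paths, and hook length formulae, Adv. Math. **58**, 300 (1985).
14. T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed. (Springer, 1976).
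15. M. Abramowitz, I. A. Stegun, *Handbook of Mathematical Functions* (National Bureau of Standards, 1964).
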